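\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OP}{\mathfrak{D}}
\newcommand{\SL}{\mathbf{L}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of Global Well-Posedness of the Ocean Primitive Equations with the Gent-McWilliams-Redi Eddy Parametrization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\itshape
We give a short proof of the theorem of Korn and Titi that the ocean primitive equations, with a nonlinear equation of state and the regularized Gent-McWilliams-Redi eddy parametrization, are globally well-posed in $H^1$. The tracer equations are tested with a constant-coefficient operator, and two integrations by parts control both eddy terms at once. The proof needs no evolution equation for the density, no time derivative of the mixing tensor, no nonlinear elliptic problem and no estimate of the eddy-induced velocity. A single Galerkin scheme yields the global strong solution, and the velocity estimates are proved in full. We also identify the regularity of the lateral boundary that is necessary and sufficient for the theorem, and show that a density filter gaining two derivatives is enough.
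\end{abstract}

\section{Introduction}

Ocean climate models integrate the primitive equations on grids that are often too coarse for mesoscale eddies. The action of the missing eddies on temperature and salinity is then supplied by the closure of Redi \cite{Redi} and Gent-McWilliams \cite{GM}. Korn and Titi \cite{KT} formulated a regularized version of this closure and established the global well-posedness of the resulting system. The subject of this paper is a simpler proof of their theorem.

The unknowns are the horizontal velocity $v$, the vertical velocity $w$, the pressure $p$, and the pair $C=(\theta,S)$ of potential temperature and salinity. In the cylinder $\Omega=M\times(-h,0)$ they satisfy
\begin{subequations}\label{PE}
\begin{align}
&\partial_t v+(v\cdot\nabla)v+w\partial_z v+\nabla p+f\vec k\times v-\nu_1\triangle v-\nu_2\partial_z^2v=0,\\
&\partial_zp+g\rho=0,\qquad \nabla\cdot v+\partial_zw=0,\\
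&\partial_tC+(v\cdot\nabla)C+w\partial_zC-\nabla_3\cdot\big(\K[C]\nabla_3C\big)=0 .
\end{align}
\end{subequations}
Here $\nabla$ and $\triangle$ act in the horizontal variables and $\nabla_3$ is the full gradient. The viscosities $\nu_i=1/Re_i$ and the gravity $g$ are positive constants, and $f\in L^\infty(M)$. The density $\rho$ is a nonlinear function of $C$ and $z$. The mixing tensor $\K[C]$ is built from the gradient of a regularized density. It is the sum of the symmetric Redi tensor and the skew-symmetric Gent-McWilliams tensor.

For the equations without eddy terms, weak solutions go back to Lions-Temam-Wang \cite{LTW} and global strong solutions to Cao-Titi \cite{CT}. Other proofs and other boundary conditions are due to Kobelkov \cite{Kob}, Kukavica-Ziane \cite{KZ} and Hieber-Kashiwabara \cite{HK}. Korn \cite{Korn} included nonlinear thermodynamics. Recently Kashiwabara \cite{Kas} sharpened the $H^1$-bounds, and Wang-Ziane \cite{WZ} treated diffusion along fixed terrain-following layers. For the flow-dependent tensor in \eqref{PE} we know of no proof other than that of \cite{KT}.

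Korn and Titi first construct weak solutions, and they take the $H^1$-estimate of the velocity from \cite{CT}. They then test the tracer equations with the Redi operator itself. This leads to three auxiliary results. The first is an elliptic theory for that nonlinear operator, obtained from Schauder's fixed point theorem. The second is a bound on the time derivative of the tensor, obtained from an evolution equation for the density. The third is an $H^1$-bound on the eddy-induced velocity. Our proof uses none of these and consists of the following parts.
\begin{enumerate}
\item We test the tracer equations with the constant-coefficient operator to which the eddy operator reduces near $\partial\Omega$. Lemma \ref{ANGLE} shows that this retains the full $H^2$-dissipation. The lemma is an elementary case of the acute angle inequality of Sobolevskii and Ladyzhenskaya for pairs of elliptic operators, see \cite{Sob,LU}. As in the skew flux formulation of Griffies \cite{Gri}, the two eddy terms are never separated.
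\item We damp the momentum advection when the $L^4$-norm of $v$ exceeds a level $R$. The Galerkin approximations then obey linear differential inequalities on all of $[0,T]$, so that weak solutions, local solutions and continuation are not needed. The device is that of the globally modified Navier-Stokes equations \cite{CRK}. An $L^4$-version appears in \cite[Appendix A]{GMNS}, and cut-offs are also used for the stochastic primitive equations \cite{SS}.
\item We remove the damping by an $L^4$-estimate that does not depend on $R$. The use of $L^4$ goes back to \cite{Kob}, see also \cite{HK,Kas}. Our velocity estimates are adapted from those of Li-Titi \cite[Section 3]{LT} for the periodic box. In the presence of side walls we control the surface pressure through the averaged Stokes problem, as in \cite{KZ}.
\end{enumerate}
We quote only textbook embedding, compactness and linear elliptic theorems.

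One hypothesis has to be made precise. The curve $\partial M$ is smooth in \cite{CT}, while \cite{KT} states that it is of class $C^2$. With the slip condition, $C^2$ alone is not compatible with $H^2$-velocities: the curvature must also lie in $H^{1/2}(\partial M)$. We prove the theorem under this condition, which holds for every $C^{2,1}$-curve. Proposition \ref{NECESSARY} shows that the conclusion fails for every other $C^2$-curve.

\medskip
\noindent{\bf Organization of the paper.}
Section \ref{S_THERMO} describes the equation of state. Section \ref{S_EDDY} defines the eddy operator and proves the two lemmas about it. The main result is stated and proved in Section \ref{S_MAIN}. The appendix deals with the linear constant-coefficient operators and with the condition on $\partial M$.

\medskip
\noindent{\bf Notation.}
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$, and $\|\cdot\|_q$ for the norm of $L^q(\Omega)$. We abbreviate $L^q(0,T;X)$ by $L^q_tX$, and similarly for other spaces. The vertical mean is $\bar\phi:=h^{-1}\int_{-h}^0\phi\,dz$. Scalar operators act on vectors componentwise.

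\section{Ocean Thermodynamics}\label{S_THERMO}

In \cite{KT} the density $\rho(\theta,S,p_{st})$ is the reciprocal of a polynomial in $\theta$, $S$ and the static pressure $p_{st}(z)=-g\rho_0z$, where $\rho_0>0$ is a reference density. This formula is meaningful only in the observed range of the tracers.

\medskip
\noindent{\bf Hypothesis on Ocean Thermodynamics.}
There are compact intervals $I_\theta\ni0$, $I_S$ and $I_\rho\subset(0,\infty)$ such that $\rho(\theta,S,p_{st}(z))\in I_\rho$ for all $(\theta,S,z)\in I_\theta\times I_S\times[-h,0]$.

\medskip
We call a tracer field $C$ {\it admissible} if $C\in I_\theta\times I_S$ almost everywhere. The polynomial has no zero on the compact set in the hypothesis. Hence some $\varrho\in C_c^\infty(\R^3)$ agrees with the density on that set. For any tracer field, admissible or not, we put $\varrho(C):=\varrho(\theta,S,z)$. Then
\begin{equation}\label{RHO}
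|\varrho(C)|\le c,\qquad |\varrho(C_1)-\varrho(C_2)|\le c|C_1-C_2|,\qquad |\nabla\varrho(C)|\le c|\nabla C| .
\end{equation}
The solution will stay admissible, so the choice of $\varrho$ has no effect on it.

\section{Ocean Eddy Parametrization}\label{S_EDDY}

The Redi tensor mixes tracers strongly along surfaces of constant density and weakly across them. The Gent-McWilliams tensor represents the tendency of eddies to flatten these surfaces. Both depend on the slope of the surfaces. We recall the definitions of \cite{KT}.

\subsection{Regularized Slopes and Eddy Operators}

Fix $\eta>0$ and $s_0>\epsilon_0>0$. Let $\xi,\Pi:[0,\infty)\to[0,1]$ be smooth, with $\xi=0$ on $[0,1]$, $\xi=1$ on $[2,\infty)$, $\Pi=0$ on $[0,s_0-\epsilon_0]$ and $\Pi=1$ on $[s_0,\infty)$. The boundary cut-off is the Lipschitz function $\pi_{\partial\Omega}:=\xi(\operatorname{dist}(\cdot,\partial\Omega)/\eta)$. Let $j_\eta\in C^\infty(\R^3)$ be the regularizing kernel.

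\begin{definition}[Eddy Operator]
For $C\in L^2(\Omega)^2$ the regularized density and the slope $\SL=(L_x,L_y)$ are
\[
\tilde\rho(\mathbf x):=\int_\Omega j_\eta(\mathbf x-\mathbf x')\varrho(C)(\mathbf x')\,d\mathbf x',\qquad
\SL:=-\pi_{\partial\Omega}\,\frac{\Pi(|\partial_z\tilde\rho|)}{\partial_z\tilde\rho}\,\nabla\tilde\rho ,
\]
with $\SL=0$ where $\partial_z\tilde\rho=0$. For $K_I,K_D>0$ and $\kappa\in\R$ let $\mathbf m:=(-L_x,-L_y,1)/\sqrt{1+|\SL|^2}$ and
\[
\K_{iso}:=K_I(\mathbb I-\mathbf m\otimes\mathbf m)+K_D\,\mathbf m\otimes\mathbf m,\qquad
\K_{GM}:=\kappa\begin{pmatrix}0&0&-L_x\\0&0&-L_y\\L_x&L_y&0\end{pmatrix}.
\]
The mixing tensor is $\K[C]:=\K_{iso}+\K_{GM}$, and the eddy operator is
\[
\OP[C]\phi:=-\nabla_3\cdot(\K[C]\nabla_3\phi).
\]
\end{definition}

Written out, $\K_{iso}$ is the full Redi matrix of \cite{KT}. There $\tilde\rho$ is set to zero within distance $\eta/2$ of $\partial\Omega$, which does not change $\SL$. Allowing $\kappa\in\R$ covers both sign conventions for the skew flux. For $\SL=0$ the tensor and the operator become
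\[
\D=\operatorname{diag}(d_1,d_2,d_3):=\operatorname{diag}(K_I,K_I,K_D),\qquad \OP_0:=-K_I\triangle-K_D\partial_z^2 .
\]

\subsection{Properties of the Eddy Parametrization}

\begin{lemma}[Mixing Tensor]\label{TENSOR}
There are $\mu,c>0$ such that for all $C,C_1,C_2\in L^2(\Omega)^2$:
\begin{enumerate}
\item[i)] $\K[C]X\cdot X\ge\mu|X|^2$ for all $X\in\R^3$;
\item[ii)] $\K[C]=\D$ within distance $\eta$ of $\partial\Omega$;
\item[iii)] $\|\K[C]\|_{W^{1,\infty}}\le c$ and $\|\K[C_1]-\K[C_2]\|_{W^{1,\infty}}\le c\|C_1-C_2\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The eigenvalues of $\K_{iso}$ are $K_I,K_I,K_D$, and $\K_{GM}$ is skew. This gives i). Part ii) holds because $\pi_{\partial\Omega}$ vanishes in that layer. Differentiating the kernel and using \eqref{RHO}, we get $\|\tilde\rho\|_{W^{2,\infty}}\le c$ and $\|\tilde\rho_1-\tilde\rho_2\|_{W^{2,\infty}}\le c\|C_1-C_2\|$. Since $s\mapsto\Pi(|s|)/s$ is smooth on $\R$, the tensor is a fixed smooth function of $(\pi_{\partial\Omega},\nabla_3\tilde\rho)\in\R^4$. The chain rule gives iii).
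\end{proof}

\begin{lemma}[Acute Angle Inequality]\label{ANGLE}
There are $\gamma,c>0$ such that for all $C\in L^2(\Omega)^2$ and $\phi\in H^2(\Omega)$
\[
(\OP[C]\phi,\OP_0\phi)\ge\gamma\|\OP_0\phi\|^2-c\|\nabla_3\phi\|_4\|\phi\|_{H^2}.
\]
\end{lemma}

\begin{proof}
Choose $\gamma\in(0,1]$ with $\gamma\D\le\mu\mathbb I$. Choose $\zeta\in C_c^\infty(\Omega)$ with $0\le\zeta\le1$ and $\zeta=1$ at distance at least $\eta$ from $\partial\Omega$. By Lemma \ref{TENSOR},
\[
\K[C]=\sigma\D+\E,\qquad \sigma:=1-\zeta+\gamma\zeta\ge\gamma,\qquad \E:=\zeta(\K[C]-\gamma\D),
\]
and $\E X\cdot X\ge0$ for all $X$. With $J:=\E\nabla_3\phi\in H^1_0(\Omega)^3$ we have
\begin{equation}\label{SPLIT}
\OP[C]\phi=\sigma\OP_0\phi-\nabla_3\sigma\cdot\D\nabla_3\phi-\nabla_3\cdot J .
\end{equation}
Two integrations by parts, justified by approximating $J$ with test functions, give
\[
(\nabla_3\cdot J,\partial_k^2\phi)=(\partial_kJ,\nabla_3\partial_k\phi)
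\ge\big((\partial_k\E)\nabla_3\phi,\nabla_3\partial_k\phi\big)
\ge-c\|\E\|_{W^{1,4}}\|\nabla_3\phi\|_4\|\phi\|_{H^2}.
\]
Now multiply \eqref{SPLIT} by $\OP_0\phi=-\sum_kd_k\partial_k^2\phi$ and integrate.
\end{proof}

\section{Well-Posedness of the Ocean Primitive Equations with Eddy Parametrization}\label{S_MAIN}

\paragraph*{Boundary Conditions.}
Let $M\subset\R^2$ be a bounded domain of class $C^2$ with outer unit normal $n$. We assume that
\begin{equation}\label{BDRY}
n\ \text{is the trace of a field } N\in H^2(M)^2 .
\end{equation}
By the trace theorem this says that the curvature lies in $H^{1/2}(\partial M)$. Denote the top, bottom and side of $\Omega$ by $\Gamma_u,\Gamma_b,\Gamma_s$. As in the variational formulation of \cite{KT}, the boundary conditions are homogeneous. With $k_\theta\ge0$ they read
\begin{equation}\label{BC}
\begin{aligned}
&\text{on }\Gamma_u:&&\partial_zv=0,\quad w=0,\quad K_D\partial_z\theta+k_\theta\theta=0,\quad\partial_zS=0,\\
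&\text{on }\Gamma_b:&&\partial_zv=0,\quad w=0,\quad\partial_zC=0,\\
&\text{on }\Gamma_s:&&v\cdot n=0,\quad\partial_nv\times n=0,\quad\partial_nC=0 .
\end{aligned}
\end{equation}

\paragraph*{Function Spaces.}
Let
\[
V_v:=\{v\in H^1(\Omega)^2:\ v\cdot n=0\text{ on }\Gamma_s,\ \nabla\cdot\bar v=0\},\qquad V_C:=H^1(\Omega)^2 .
\]
Let $P_M$ be the Helmholtz projection of $L^2(M)^2$. The closure $H_v$ of $V_v$ in $L^2(\Omega)^2$ is the range of the orthogonal projection $P\phi:=\phi-\bar\phi+P_M\bar\phi$. On $V_v$ and $V_C$ we use the forms
\begin{align*}
a_v(v,\Phi)&:=\nu_1(\nabla v,\nabla\Phi)+\nu_2(\partial_zv,\partial_z\Phi),\\
a_\K(C,\phi)&:=(\K\nabla_3C,\nabla_3\phi)+k_\theta\int_{\Gamma_u}\theta\phi^\theta\,dxdy,\qquad\phi=(\phi^\theta,\phi^S).
\end{align*}
We eliminate $w$ and the hydrostatic part of the pressure. For $U=(v,C)$ put
\begin{gather*}
w(v):=-\int_{-h}^z\nabla\cdot v\,dz',\qquad B(v,\phi):=(v\cdot\nabla)\phi+w(v)\partial_z\phi,\\
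F(U):=g\nabla\int_{-h}^z\varrho(C)\,dz'-f\vec k\times v .
\end{gather*}

\begin{definition}[Strong Solution]\label{STRONG}
A strong solution of \eqref{PE}, \eqref{BC} on $[0,T]$ is a pair
\[
U=(v,C)\in C([0,T];V_v\times V_C)\cap L^2_tH^2,\qquad \partial_tU\in L^1_tL^2,
\]
with $C(t)$ admissible for all $t$, such that for almost every $t$ and all $\Phi\in V_v$, $\phi\in V_C$
\begin{subequations}\label{VAR}
\begin{align}
(\partial_tv,\Phi)+a_v(v,\Phi)+(B(v,v),\Phi)&=(F(U),\Phi),\label{VAR_V}\\
(\partial_tC,\phi)+a_{\K[C]}(C,\phi)+(B(v,C),\phi)&=0.\label{VAR_C}
\end{align}
\end{subequations}
\end{definition}

This is the solution concept of \cite{KT}, up to two conventions. We do not normalize the mean of $S$, which is conserved. We also define $V_v$ and $V_C$ directly rather than by completing smooth fields that satisfy the constraints. For smooth $M$ the result is the same. For other $M$ only the direct definition describes slip, since a smooth tangential field vanishes wherever $\partial M$ is not smooth.

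\subsection{Statement of Main Results}

\begin{theorem}[Global Well-Posedness]\label{MAIN}
Let $T>0$ and $v_0\in V_v$, and let $C_0\in V_C$ be admissible. Then there is exactly one strong solution $U$ on $[0,T]$ with $U(0)=U_0:=(v_0,C_0)$, and $\partial_tU\in L^2_tL^2$. Any two strong solutions with $\|U_i(0)\|_{H^1}\le r$ satisfy
\begin{equation}\label{LIP}
\sup_{0\le t\le T}\|U_1(t)-U_2(t)\|_{H^s}\le c(r,T)\,\|U_1(0)-U_2(0)\|_{H^s},\qquad s=0,1 .
\end{equation}
\end{theorem}

The continuous dependence proved in \cite{KT} is the case $s=0$.

\begin{corollary}[Small Density Slope Approximation]\label{SMALL}
Let $\ell:\R^2\to\R^2$ be smooth with $\ell(0)=0$, for instance the identity or a smooth slope limiter, and put $\SL^\circ:=\ell(\SL)$. Theorem \ref{MAIN} also holds with $\SL^\circ$ in place of $\SL$ in $\K_{GM}$ and with $\K_{iso}$ replaced by
\[
\K_{iso}^{small}:=K_I\begin{pmatrix}1&0&L_x^\circ\\0&1&L_y^\circ\\L_x^\circ&L_y^\circ&K_D/K_I+|\SL^\circ|^2\end{pmatrix}.
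\]
\end{corollary}

The small slope variant in \cite{KT} uses a discontinuous limiter. We make no claim about that variant.

\subsection{Standard Estimates}

Let $A_v$ and $A_C$ be the nonnegative self-adjoint operators on $H_v$ and $L^2(\Omega)^2$ defined by the forms $a_v$ and $a_\D$. For either form, $a(\phi,\phi)+\|\phi\|^2$ is equivalent to $\|\phi\|_{H^1}^2$. The next lemma is classical for smooth $M$. The appendix proves it under \eqref{BDRY}.

\begin{lemma}[Linear Operators]\label{LINEAR}
For $A\in\{A_v,A_C\}$, every $\phi\in D(A)$ lies in $H^2$, satisfies \eqref{BC}, and obeys
\begin{equation}\label{ELL}
\|\phi\|_{H^2}\le c(\|A\phi\|+\|\phi\|).
\end{equation}
Moreover $A_v=-P(\nu_1\triangle+\nu_2\partial_z^2)$ and $A_C=\OP_0$. Both operators have an orthonormal basis of eigenfunctions. Those of $A_v$ can be taken of the form $\psi(x,y)\cos(l\pi z/h)$ with $l=0,1,2,\dots$
\end{lemma}

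A function $\phi\in L^2_tD(A)\cap H^1_tL^2$ is continuous with values in $H^1$, and $\frac d{dt}a(\phi,\phi)=2(\partial_t\phi,A\phi)$, see \cite{LM}. The compact embedding $H^1(\Omega)\subset L^4(\Omega)$ gives, for every $\eps>0$,
\begin{equation}\label{EHR}
\|\phi\|_4\le\eps\|\nabla_3\phi\|+c_\eps\|\phi\| .
\end{equation}
Since $\K[C]=\D$ near $\partial\Omega$, we have $a_{\K[C]}(\phi,\psi)=(\OP[C]\phi,\psi)$ for $\phi\in D(A_C)$ and $\psi\in V_C$. By Lemma \ref{ANGLE}, \eqref{ELL} and \eqref{EHR} there is $\alpha>0$ with
\begin{equation}\label{COERCIVE}
(\OP[C]\phi,A_C\phi)\ge\alpha\|\phi\|_{H^2}^2-c\|\phi\|_{H^1}^2,\qquad\phi\in D(A_C).
\end{equation}
From \eqref{RHO}, with an integration by parts for the second inequality, we get for $\Phi\in V_v$
\begin{equation}\label{FORCE}
\|F(U)\|\le c(\|v\|+\|\nabla C\|),\qquad |(F(U_1)-F(U_2),\Phi)|\le c\|U_1-U_2\|\,\|\Phi\|_{H^1}.
\end{equation}
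Finally we need the usual properties of the transport term, cf.\ \cite{CT03}.

\begin{lemma}[Transport Term]
Let $v\in V_v\cap H^2$, $\phi\in H^2$ and $\psi\in H^1$, and let $\Theta$ be a $C^1$-function. Then
\begin{align}
(B(v,\phi),\Theta'(\phi))&=0,\label{B0}\\
\big\|(|v|+|w(v)|)\psi\big\|^2&\le c\|v\|_{H^1}\|v\|_{H^2}\|\psi\|\,\|\psi\|_{H^1},\label{B1}\\
|(B(v,\phi),\psi)|&\le c\|v\|_{H^1}\big(\|\phi\|_{H^1}\|\phi\|_{H^2}\|\psi\|\,\|\psi\|_{H^1}\big)^{1/2}.\label{B2}
\end{align}
\end{lemma}

\begin{proof}
The field $(v,w(v))$ is divergence free and tangent to $\partial\Omega$. It is therefore orthogonal to $\nabla_3\Theta(\phi)$, which is \eqref{B0}. Put $|\psi|_z:=(\int_{-h}^0|\psi|^2dz)^{1/2}$. Since $|\nabla|\psi|_z|\le|\nabla\psi|_z$, Ladyzhenskaya's inequality on $M$ gives $\||\psi|_z\|_{L^4(M)}^2\le c\|\psi\|\|\psi\|_{H^1}$. Also $|v|+|w(v)|\le c\,u$ with $u:=|v|_z+|\nabla_3v|_z$. So the left sides of \eqref{B1} and \eqref{B2} are at most $c\int_Mu^2|\psi|_z^2$ and $c\int_Mu\,|\nabla_3\phi|_z|\psi|_z$. Apply H\"older's inequality on $M$, with $u\in L^4$ in the first case and $u\in L^2$ in the second.
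\end{proof}

\subsection{Proof of Theorem \ref{MAIN}}

In Steps 1--5 the constants $c$ depend only on the model, on $T$ and on a bound for $\|U_0\|_{H^1}$. Constants $c_R$ may also depend on the level $R$ introduced next.

\subsubsection*{Step 1: \it Approximate System and Energy Bound}

For $R>0$ let
\[
\lambda=\lambda(v):=\frac R{\max\{R,\|v\|_4\}},\qquad\text{so that}\qquad 0<\lambda\le1,\qquad\lambda\|v\|_4\le R .
\]
The {\it modified system} is \eqref{VAR} with $\lambda B(v,v)$ in place of $B(v,v)$, and without the requirement of admissibility. We pose it on the spans of the first $m$ eigenfunctions of $A_v$ and $A_C$. The initial value is the projection of $U_0$, whose $H^1$-norm is bounded uniformly in $m$. By \eqref{FORCE} and Lemma \ref{TENSOR} this is an ordinary differential equation with locally Lipschitz right-hand side. Until Step 4 we denote its solution $U_m$ by $U=(v,C)$. No constant depends on $m$.

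Testing with $C$ and $v$, and using \eqref{B0} and \eqref{FORCE}, we find
\[
\frac12\frac d{dt}\|C\|^2+\mu\|\nabla_3C\|^2\le0,\qquad
\frac12\frac d{dt}\|v\|^2+a_v(v,v)\le c(\|v\|+\|\nabla C\|)\|v\| .
\]
Hence $U$ exists on $[0,T]$ and, with a constant independent of $R$,
\begin{equation}\label{ENERGY}
\sup_t\|U\|^2+\int_0^T\big(\|U\|_{H^1}^2+\|F\|^2\big)\,dt\le c .
\end{equation}

\subsubsection*{Step 2: \it $H^1$-Bound on Velocity}

Write $v_z=\partial_zv$. By the form of the eigenfunctions, $-\partial_z^2v$ is a test function, $v_z=0$ on $\Gamma_u\cup\Gamma_b$, and $v_z\cdot n=0$ on $\Gamma_s$. We integrate by parts in $z$, use $(B(v,v_z),v_z)=0$, and then integrate by parts horizontally:
\[
|(B(v,v),\partial_z^2v)|=\big|\big((v_z\cdot\nabla)v-(\nabla\cdot v)v_z,\,v_z\big)\big|
\le c\int_\Omega|v||v_z||\nabla v_z|\le c\|v\|_4\|v_z\|_4\|\nabla v_z\| .
\]
With $\nu:=\min\{\nu_1,\nu_2\}$, the test function $-\partial_z^2v$ therefore gives
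\[
\frac12\frac d{dt}\|v_z\|^2+\nu\|\nabla_3v_z\|^2\le\big(\|F\|+cR\|v_z\|_4\big)\|\nabla_3v_z\|
\le\frac\nu2\|\nabla_3v_z\|^2+c_R\big(\|F\|^2+\|v_z\|^2\big),
\]
where we used \eqref{EHR}. By \eqref{ENERGY},
\begin{equation}\label{VZ}
\sup_t\|v_z\|^2+\int_0^T\|v_z\|_{H^1}^2\,dt\le c_R .
\end{equation}
Next we test with $A_vv$. By \eqref{B1}, and then by \eqref{ELL}, \eqref{EHR}, \eqref{VZ} and Young's inequality,
\begin{align*}
\frac d{dt}a_v(v,v)+\|A_vv\|^2&\le\|F-\lambda B(v,v)\|^2\\
&\le c\big(\|F\|^2+R^2\|\nabla v\|_4^2+\|v\|_{H^1}\|v\|_{H^2}\|v_z\|\,\|v_z\|_{H^1}\big)\\
&\le\tfrac12\|A_vv\|^2+c\|F\|^2+c_R\big(1+\|v_z\|_{H^1}^2\big)\|v\|_{H^1}^2 .
\end{align*}
Gronwall's inequality yields
\begin{equation}\label{VH1}
\sup_t\|v\|_{H^1}^2+\int_0^T\|v\|_{H^2}^2\,dt\le c_R .
\end{equation}

\subsubsection*{Step 3: \it $H^1$-Bound on Temperature and Salinity}

We test with $A_CC$. By \eqref{COERCIVE}, \eqref{B1} and Young's inequality,
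\begin{align*}
\frac12\frac d{dt}a_\D(C,C)+\alpha\|C\|_{H^2}^2
&\le c\|C\|_{H^1}^2+c\big(\|v\|_{H^1}\|v\|_{H^2}\|C\|_{H^1}\big)^{1/2}\|C\|_{H^2}^{3/2}\\
&\le\frac\alpha2\|C\|_{H^2}^2+c\big(1+\|v\|_{H^1}^2\|v\|_{H^2}^2\big)\|C\|_{H^1}^2 .
\end{align*}
By \eqref{VH1} and Gronwall's inequality, $C$ is bounded in $L^\infty_tH^1\cap L^2_tH^2$. Furthermore $\|\OP[C]C\|\le c\|\K[C]\|_{W^{1,4}}\|C\|_{H^2}$, and $\|B(v,U)\|\le c\|U\|_{H^1}\|U\|_{H^2}$ by \eqref{B1}. So the equations also bound $\partial_tU$, and
\begin{equation}\label{ALL}
\sup_t\|U\|_{H^1}^2+\int_0^T\big(\|U\|_{H^2}^2+\|\partial_tU\|^2\big)\,dt\le c_R .
\end{equation}

\subsubsection*{Step 4: \it Passage to the Limit}

By \eqref{ALL} and the Aubin-Lions-Simon lemma \cite[Corollary 4]{Simon}, a subsequence of $(U_m)$ converges strongly in $L^2_tH^1\cap C([0,T];L^4)$ and weakly in $L^2_tH^2\cap H^1_tL^2$. Its limit $U=(v,C)$ satisfies \eqref{ENERGY}, \eqref{ALL} and $U(0)=U_0$. Along the subsequence, $\lambda(v_m)\to\lambda(v)$ uniformly in $t$, and $B(v_m,U_m)\to B(v,U)$ in $L^1_tL^1$. Lemma \ref{TENSOR} gives $\K[C_m]\nabla_3C_m\to\K[C]\nabla_3C$ in $L^1_tL^2$, and the force term converges by \eqref{FORCE}.

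Hence $U$ solves the modified system when the test functions are eigenfunctions, which lie in $H^2\subset L^\infty$. As $B(v,U)\in L^2_tL^2$, this extends by density to $V_v\times V_C$. Since $U\in L^2_t(D(A_v)\times D(A_C))\cap H^1_tL^2$, it belongs to $C([0,T];V_v\times V_C)$.

\subsubsection*{Step 5: \it Removal of the Modifications}

{\it The tracers stay admissible.} Let $\vartheta:=(\theta-\max I_\theta)_+$ and test \eqref{VAR_C} with $(\vartheta,0)$. By \eqref{B0}, and since $\max I_\theta\ge0$,
\[
\frac12\frac d{dt}\|\vartheta\|^2=-(\K[C]\nabla_3\vartheta,\nabla_3\vartheta)-k_\theta\int_{\Gamma_u}\theta\vartheta\,dxdy\le0 .
\]
Thus $\vartheta\equiv0$. The same argument applies to $-\theta$ and, without the boundary term, to $\pm S$.

\medskip
\noindent{\it The factor $\lambda$ equals one for large $R$.} Put $G:=F-\lambda B(v,v)$ and $Y:=\big\||v||\nabla v|\big\|\in L^2(0,T)$. The velocity equation is $\partial_tv+A_vv=PG$. By the definition of $P$ this means that
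\begin{equation}\label{MOM}
\partial_tv-\nu_1\triangle v-\nu_2\partial_z^2v+\nabla p_s=G
\end{equation}
with a surface pressure $p_s(t)\in H^1(M)$. Vertical averaging commutes with $P$ and $A_v$. Therefore $\partial_t\bar v+A_v\bar v=P\bar G$, and taking squared norms gives
\[
\|\partial_t\bar v\|^2+\frac d{dt}a_v(\bar v,\bar v)+\|A_v\bar v\|^2\le\|\bar G\|^2 .
\]
Integration by parts in $z$ shows $\overline{w\partial_zv}=\overline{(\nabla\cdot v)v}$, so $\|\bar G\|\le\|F\|+cY$. The average of \eqref{MOM} is $\nabla p_s=\bar G-\partial_t\bar v+\nu_1\triangle\bar v$. With \eqref{ELL} and \eqref{ENERGY} we conclude
\begin{equation}\label{PRESSURE}
\int_0^t\big(\|\nabla p_s\|^2+\|\nabla C\|^2\big)\,ds\le c+c\int_0^tY^2\,ds .
\end{equation}

Now multiply \eqref{MOM} by $|v|^2v\in L^\infty_tL^2$ and integrate over $\Omega$. The Coriolis term vanishes. So does the advection term, by \eqref{B0} and because $\lambda$ depends on $t$ only. By \eqref{BC} the viscous terms produce no boundary integrals and contribute at least $\nu_1Y^2$. By \eqref{RHO} the pressure forces are bounded by $|\nabla p_s|+c|\nabla C|_z$, which does not depend on $z$. The embedding $W^{1,1}(M)\subset L^2(M)$ gives
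\[
\Big\|\int_{-h}^0|v|^3dz\Big\|_{L^2(M)}\le c\int_\Omega|v|^2(|v|+|\nabla v|)\le c\|v\|_4^2\|v\|_{H^1}.
\]
Consequently
\begin{align*}
\frac14\frac d{dt}\|v\|_4^4+\nu_1Y^2&\le c\big(\|\nabla p_s\|+\|\nabla C\|\big)\|v\|_4^2\|v\|_{H^1}\\
&\le\eps\big(\|\nabla p_s\|^2+\|\nabla C\|^2\big)+c_\eps\|v\|_{H^1}^2\|v\|_4^4 .
\end{align*}
We integrate in time, insert \eqref{PRESSURE}, and fix $\eps$ so small that $\int_0^tY^2ds$ is absorbed. This leaves
\[
\|v(t)\|_4^4\le c+c\int_0^t\|v\|_{H^1}^2\|v\|_4^4\,ds .
\]
By \eqref{ENERGY} and Gronwall's inequality, $\sup_t\|v\|_4\le R_0$ with a constant $R_0>0$ that does not depend on $R$. Choose $R=R_0$. Then $\lambda\equiv1$, so $U$ is a strong solution. The bound \eqref{ALL} now depends only on the model, on $T$ and on a bound for $\|U_0\|_{H^1}$.

\subsubsection*{Step 6: \it Uniqueness and Continuous Dependence}

Let $U_1,U_2$ be strong solutions and $b:=1+\|U_1\|_{H^2}+\|U_2\|_{H^2}\in L^2(0,T)$. Constants may now depend on $\sup_t\|U_i\|_{H^1}$. A hat denotes the quantity for $U_1$ minus that for $U_2$. By \eqref{VAR} and Lemma \ref{TENSOR}, $U_i(t)\in D(A_v)\times D(A_C)$ for almost every $t$, and
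\begin{gather*}
\partial_t\hat v+A_v\hat v=PZ_v,\qquad \partial_t\hat C+\OP[C_1]\hat C=Z_C,\\
Z=(Z_v,Z_C):=\big(\hat F,\ \nabla_3\cdot(\hat\K\nabla_3C_2)\big)-B(v_1,\hat U)-B(\hat v,U_2).
\end{gather*}
We test with $\hat U$. The tensor $\hat\K$ vanishes near $\partial\Omega$, and $\|\hat\K\nabla_3C_2\|\le\|\hat\K\|_4\|\nabla_3C_2\|_4\le cb\|\hat C\|$. Together with \eqref{FORCE}, \eqref{B0} and \eqref{B2} this gives
\[
\frac12\frac d{dt}\|\hat U\|^2+\min\{\mu,\nu\}\|\nabla_3\hat U\|^2
\le cb\|\hat U\|\,\|\hat U\|_{H^1}+c\big(b\|\hat U\|\big)^{1/2}\|\hat U\|_{H^1}^{3/2}.
\]
By Young's inequality,
\begin{equation}\label{DIFF}
\frac d{dt}\|\hat U\|^2\le cb^2\|\hat U\|^2 .
\end{equation}
Gronwall's inequality proves uniqueness. Every strong solution therefore obeys \eqref{ALL}, and \eqref{DIFF} gives \eqref{LIP} for $s=0$.

For $s=1$ we use $\|\hat F\|\le c(\|\hat U\|_{H^1}+\|\hat C\|_4\|\nabla C_2\|_4)$, which holds because the derivatives of $\varrho$ are Lipschitz. We also use $\|\nabla_3\cdot(\hat\K\nabla_3C_2)\|\le cb\|\hat\K\|_{W^{1,4}}\le cb\|\hat C\|_{H^1}$. With \eqref{B1} we obtain
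\[
\|Z\|\le cb\|\hat U\|_{H^1}+c\big(b\|\hat U\|_{H^1}\|\hat U\|_{H^2}\big)^{1/2}.
\]
Test with $(A_v\hat v,A_C\hat C)$. Then \eqref{ELL}, \eqref{COERCIVE} and Young's inequality give
\[
\frac d{dt}\big(a_v(\hat v,\hat v)+a_\D(\hat C,\hat C)\big)\le cb^2\|\hat U\|_{H^1}^2 .
\]
Adding \eqref{DIFF} and applying Gronwall's inequality completes the proof. \qed

\subsection{Proof of Corollary \ref{SMALL}}

The proof above uses the tensor only through Lemma \ref{TENSOR}. Parts ii) and iii) of that lemma hold as before. For $X=(X_h,X_3)$ we have
\[
\K_{iso}^{small}X\cdot X=K_I|X_h+\SL^\circ X_3|^2+K_DX_3^2 .
\]
Since $\SL^\circ$ is bounded independently of $C$, part i) follows. \qed

\begin{remark}[Weaker Regularization]
The closing remark of \cite{KT} notes that the regularization there has to gain three derivatives, and discusses the obstacles to a reduction to two. Our proof uses Lemma \ref{TENSOR} iii) only in the form
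\[
\|\K[C]\|_{W^{1,4}}\le c,\qquad\|\hat\K\|_4\le c\|\hat C\|,\qquad\|\hat\K\|_{W^{1,4}}\le c\|\hat C\|_{H^1}.
\]
Let $\varrho(C)\mapsto\tilde\rho$ be any linear map that is bounded from $L^2(\Omega)$ to $H^2(\Omega)$ and from $L^4(\Omega)$ to $W^{2,4}(\Omega)$. The three bounds then follow from \eqref{RHO}, the chain rule and the embeddings $H^1\subset L^4$ and $W^{1,4}\subset L^\infty$. So a gain of two derivatives suffices. An example is the Helmholtz filter $(1-\eta^2(\triangle+\partial_z^2))^{-1}$ on $\R^3$, applied to the density extended by zero.
\end{remark}

\appendix
\section{The Linear Operators and the Lateral Boundary}

We write $X^\perp=(-X_2,X_1)$, $\tau=n^\perp$, and $(\cdot,\cdot)_M$ for the integral pairing on $M$.

\subsection{Proof of Lemma \ref{LINEAR}}

We use two facts about bounded planar $C^2$-domains, valid for $1<p<\infty$. First, $P_M$ is bounded on $L^p(M)^2$ \cite[Section III.1]{Galdi}. Second, let $u\in H^1(M)$ be a weak solution of Poisson's equation with right-hand side in $L^p(M)$, and with either $u=0$ or $\partial_nu\in W^{1-1/p,p}(\partial M)$ on the boundary. Then $u\in W^{2,p}(M)$ \cite[Section 2.4]{Grisvard}.

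\subsubsection*{Step 1: \it Horizontal Problems}

Let $W:=\{\psi\in H^1(M)^2:\psi\cdot n=0\}$ and $W_0:=\{\psi\in W:\nabla\cdot\psi=0\}$. Let $\mathcal W$ be one of $H^1(M)$, $W$, $W_0$. We claim that if $\phi\in\mathcal W$ and $Q\in L^2$ satisfy
\begin{equation}\label{HOR}
(\nabla\phi,\nabla\psi)_M=(Q,\psi)_M\qquad\text{for all }\psi\in\mathcal W,
\end{equation}
then $\phi\in H^2(M)$. For $H^1(M)$ this is the second fact. For $W$ and $W_0$ we show $\phi\in W^{2,p}$, first for $p=3/2$ and then, knowing $\phi\in W^{2,3/2}\subset W^{1,6}$, for $p=2$. In both rounds the Sobolev and H\"older inequalities give, for $E\in\{N,N^\perp\}$,
\[
G_E:=(\phi\cdot\partial_1E,\ \phi\cdot\partial_2E)\in W^{1,p},\qquad
\beta:=G_N\cdot N^\perp\in W^{1,p},\qquad \nabla\phi:\nabla E\in L^p .
\]

If $\mathcal W=W_0$, we first remove the constraint. Write $\psi\in W$ as $P_M\psi+\nabla q$ with $q\in H^2(M)$ and $\partial_nq=0$. For a smooth field $\phi$, two integrations by parts give
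\[
(\nabla\phi,\nabla\nabla q)_M=(\nabla\cdot\phi,\triangle q)_M+\int_{\partial M}\big(\partial_\tau(\phi\cdot n)-\phi\cdot\partial_\tau n\big)\partial_\tau q .
\]
This extends to $\phi\in H^1$, with the boundary term read as a pairing of $H^{-1/2}$ and $H^{1/2}$. For our $\phi\in W_0$ the right side is $-\int_{\partial M}\beta\,\partial_\tau q=-(\nabla^\perp\beta,\nabla q)_M$. Thus
\[
|(\nabla\phi,\nabla\psi)_M|=|(Q,P_M\psi)_M-(\nabla^\perp\beta,\nabla q)_M|\le c(\phi,Q)\|\psi\|_{L^{p'}(M)} .
\]
So in both cases \eqref{HOR} holds for all $\psi\in W$ with some $Q'\in L^p$ in place of $Q$.

Now take $\psi=\chi E$, where $\chi$ is smooth, and compactly supported in $M$ if $E=N$. We get
\[
(\nabla(\phi\cdot E)-G_E,\nabla\chi)_M=(Q'\cdot E-\nabla\phi:\nabla E,\chi)_M .
\]
Hence $\phi\cdot N$ and $\phi\cdot N^\perp$ solve Poisson equations with right-hand sides in $L^p$. The first has zero boundary values, and the second has normal derivative $G_{N^\perp}\cdot n$. Both therefore lie in the algebra $W^{2,p}(M)$. Near $\partial M$ we have $|N|\ge1/2$, so
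\[
\phi=|N|^{-2}\big((\phi\cdot N)N+(\phi\cdot N^\perp)N^\perp\big)\in W^{2,p}
\]
there. In the interior the same regularity follows from $-\triangle\phi=Q'$. This proves the claim. By the closed graph theorem, the three self-adjoint operators defined by \eqref{HOR} satisfy the analogue of \eqref{ELL} on $M$. They have compact resolvents.

\subsubsection*{Step 2: \it Separation of Variables}

Consider one of the unknowns $v,\theta,S$. Let $e_l$ be the orthonormal eigenfunctions of $-d^2/dz^2$ under its boundary conditions at the top and bottom, with eigenvalues $\omega_l\ge0$. For $v$ they are multiples of $\cos(l\pi z/h)$. Let $\psi_{jl}$ be the orthonormal eigenfunctions of the horizontal operator, with eigenvalues $\alpha_{jl}\ge0$. Here we take $\mathcal W=H^1(M)$ for the tracers. For the velocity we take $\mathcal W=W_0$ if $l=0$ and $\mathcal W=W$ if $l\ge1$.

By Fubini's theorem the products $\psi_{jl}e_l$ form an orthonormal basis of eigenfunctions of $A$, with eigenvalues comparable to $\alpha_{jl}+\omega_l$. For a finite sum $\phi=\sum c_{jl}\psi_{jl}e_l$, Step 1 and orthogonality give
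\begin{gather*}
\|\nabla^2\phi\|^2\le c\sum(1+\alpha_{jl})^2c_{jl}^2,\qquad
\|\partial_z^2\phi\|^2=\sum\omega_l^2c_{jl}^2,\\
\|\nabla\partial_z\phi\|^2\le-(\nabla\partial_z^2\phi,\nabla\phi)=\sum\alpha_{jl}\omega_lc_{jl}^2 .
\end{gather*}
This is \eqref{ELL} for finite sums, and it extends to $D(A)$ by density. The compactly supported elements of $V_v$ and $V_C$ are dense in $H_v$ and $L^2(\Omega)^2$. Testing with them gives the formulas for $A_v$ and $A_C$. Green's formula then gives the natural boundary conditions in \eqref{BC}. \qed

\subsection{Necessity of the Condition on the Lateral Boundary}

Breit-Schwarzacher \cite{BS} showed that, for the steady Stokes system, slip conditions require one more derivative of the boundary than no-slip conditions. The same effect occurs here. The following result is not used in the proof of Theorem \ref{MAIN}.

\begin{proposition}\label{NECESSARY}
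Let $M$ be any bounded $C^2$-domain. Suppose that every $v_0\in V_v$ is the initial velocity of a strong solution on some time interval. Then \eqref{BDRY} holds.
\end{proposition}

\begin{proof}
Take $\Psi\in C^2(\overline M)$ with $\Psi=0$ and $\nabla\Psi\ne0$ on $\partial M$. Then $v_0:=\nabla^\perp\Psi\in V_v$ is continuous and has no zero on $\partial M$. Let $\phi:=\bar v$ for a corresponding strong solution. Compactly supported test functions in \eqref{VAR_V} give $\partial_tv=P(\nu_1\triangle v+\nu_2\partial_z^2v+F-B(v,v))$. Hence $\partial_t\phi\in L^2_tL^2(M)$ by \eqref{B1}. Ladyzhenskaya's inequality gives $\phi\in L^4_tW^{1,4}(M)$.

Fix $x_0\in\partial M$ and suppose that $\phi(x_0,t)=0$ for almost every $t$. Let $m_r(t)$ be the mean of $\phi(t)$ over the points of $M$ within distance $r$ of $x_0$. By the embedding $W^{1,4}(M)\subset C^{1/2}(\overline M)$ and the Cauchy-Schwarz inequality, for almost every $t<r^2$,
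\[
|m_r(0)|\le|m_r(t)|+|m_r(t)-m_r(0)|\le cr^{1/2}\|\phi(t)\|_{W^{1,4}}+c\|\partial_t\phi\|_{L^2(0,r^2;L^2)} .
\]
Averaging over $t\in(0,r^2)$ we obtain
\[
|m_r(0)|\le c\|\phi\|_{L^4(0,r^2;W^{1,4})}+c\|\partial_t\phi\|_{L^2(0,r^2;L^2)}\longrightarrow0\qquad(r\to0).
\]
This contradicts $v_0(x_0)\ne0$. So for some $t$ the tangential field $\phi(t)$ lies in $H^2(M)$ and does not vanish at $x_0$. One of the fields $\pm\phi(t)^\perp/|\phi(t)|$ is then an $H^2$-extension of $n$ near $x_0$. A partition of unity gives $N$.
\end{proof}

\end{document}
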